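\documentclass[pra,aps,amssymb,amsmath,nofootinbib,twocolumn]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Optimal routing for quantum key distribution in a packet-switched network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Packet switching lets the users of a quantum network transmit without coordination, at the price of pulses lost to header processing and contention. Mandil \textit{et al.} estimated this price for quantum key distribution (QKD) by simulating three routing protocols in a sixteen-user network. In this paper, we find the lowest price that any routing protocol can pay. Since a QKD pulse carries no message, the routers may choose its receiver. We show that they can thereby avoid every collision beyond the first router while giving each user pair exactly its requested share of the traffic. In the sixteen-user network, with senders active for a fraction $p\le 0.206$ of the time, every pair receives a fraction $1-p/2$ of its pulses without optical storage, and this is optimal. We also identify the optimal protocol with storage for $p\le0.185$, and extend both results to other topologies at light load. At six operating points of Mandil \textit{et al.}, the asymptotic key rate of the worst-served pair improves by factors of at least 1.03 to 8.7. It also exceeds that of every protocol with fixed destinations, whatever its use of guard times and fiber delay lines.
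\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Packet switching was conceived in the sixties as a way for many users to share a network without reserving it~\cite{baran}. DiAdamo \textit{et al.} carried the idea over to quantum networks, using frames in which a classical header precedes a quantum payload~\cite{diadamo}. A payload cannot be copied or buffered electronically. Whenever a router is not ready for it, the payload must either be cut short or wait in a lossy fiber.

Quantum key distribution (QKD) is a natural application because it tolerates loss. Mandil, DiAdamo, Qi, and Shabani simulated decoy-state QKD in a sixteen-user network under three routing protocols~\cite{mandil}. They found practical key rates without storage, a benefit from storage when frames are short, and a further benefit from limiting the storage time. Their work leaves open how much better another protocol could do, and it asks how packet switching compares with circuit switching.

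QKD has another useful feature. A pulse carries a random state, which is equally valuable to any receiver with whom its sender wants a key. Keys can be stockpiled, so only the long-run division of the pulses among receivers matters. The network is therefore free to pick the receiver of each pulse according to which paths are vacant. We call this \textit{late binding}. The goal of this paper is to show that late binding is optimal, and that no protocol with fixed destinations can match it in the network of Ref.~\cite{mandil}.

We proceed in three steps. First, we bound the performance of all routing protocols by considering only the router at which a pulse enters the network. Second, we construct protocols that lose nothing to contention after that router, and so attain the bound. Lastly, we prove a strictly smaller bound for fixed destinations. All results are analytic, and the numbers we quote are evaluations of closed formulas.

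Several ingredients come from earlier work. Sending the header ahead and reserving a router only for the payload is the just-enough-time scheme of optical burst switching~\cite{qiao}, and burst switching of quantum payloads was proposed in Ref.~\cite{diadamo}. Cutting bursts~\cite{vokkarane}, deflecting them~\cite{zalesky}, and letting the network choose among equivalent destinations~\cite{leenheer} are classical techniques, as is opportunistic scheduling with prescribed shares~\cite{liu}. In Townsend's QKD network, a passive splitter selects the receiver of each photon~\cite{townsend}. Loss that grows with waiting time has been studied in queue-channels~\cite{chatterjee,mandalapu}, and the optimality of serving the newest arrival first is known for classical queues~\cite{vasicek} and quantum memories~\cite{chandra}. Recent experiments have demonstrated multi-hop routing of QKD packets to addressed receivers~\cite{park} and a header-controlled fiber buffer~\cite{spegel}. Our contribution is the collision-free binding rules that meet all demands exactly, together with the upper bounds. We are not aware of an earlier optimality result for QKD in this network model.

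The paper is arranged as follows. In Sec.~\ref{sec:routing}, we define the network and the routing protocols. In Sec.~\ref{sec:security}, we treat security and relate routing to the key rate. In Sec.~\ref{sec:analysis}, we analyze general topologies. Finally, in Sec.~\ref{sec:results}, we solve the sixteen-user network and compare with Ref.~\cite{mandil}.

\section{Network Routing}\label{sec:routing}
In this section, we set out the model, which follows Ref.~\cite{mandil}, and then introduce late binding.

\subsection{Network Delays and Traffic}
We divide time into slots of one pulse period. Each router has one server, so it forwards at most one pulse per slot. We call the pair $(v,t)$ of a router and a slot a \textit{cell}. Processing a header takes a time $d_{proc}$. A pulse held for $d$ slots in a delay line is attenuated by $e^{-\kappa d}$, with $\kappa>0$, and the links attenuate at least as fast. We write $\tau(r,v)$ for the propagation delay along a shortest path from router $r$ to router $v$.

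Each sender emits non-overlapping payloads of $M$ slots, or duration $T$. The emission processes are stationary, independent, and identically distributed, and a sender is active in a given slot with probability $p$. Senders receive no feedback about when to emit. If frames of length $T_f$ with guard time $T_g$ are separated by gaps of mean $1/\gamma$, then
\begin{equation}
 T=T_f-T_g,\qquad p=\frac{T}{T_f+1/\gamma}.
\end{equation}
We time each pulse by its arrival at its \textit{ingress router}, the one to which its sender is attached.

A \textit{route} is a shortest path from an ingress router to a receiver. It is \textit{local} if it contains only one router. As in Ref.~\cite{mandil}, all routers have the same insertion loss, and shortest paths also contain the fewest routers. The routes from sender $a$ to receiver $b$ therefore have the highest possible transmittance, $\eta_{ab}$. The \textit{demand} of $a$ is a probability distribution $\pi_a(P)$ over routes, and $\pi_{ab}$ is the total probability of those ending at $b$.

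\subsection{Routing Protocols}\label{subsec:protocols}
A routing protocol is any rule for forwarding, delaying, and discarding pulses that uses each cell at most once. In our upper bounds, the rule may treat pulses individually, use unlimited delay lines, and know all future traffic. We call a protocol \textit{addressed} if each frame has a destination, drawn independently according to $\pi_{ab}$, and its pulses are delivered only there. This class contains the three protocols of Ref.~\cite{mandil}, as well as burst switching with cutting and deflection.

Late binding consists of the following steps.
\begin{enumerate}
\item \textit{Announcement.} The header is sent a fixed time $T_h$ before the payload and occupies no server. The ingress router adds independent random numbers to it, which supply all random choices below, and relays it to the other routers.
\item \textit{Admission.} In each slot, each router admits at most one pulse from its own senders. \textit{Without storage}, it picks one of the pulses arriving in that slot and discards the others. \textit{With storage}, it keeps the others in delay lines and always admits the newest pulse available. Ties are broken at random.
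\item \textit{Binding.} Each admitted pulse is assigned a route by one of the rules in Theorems~\ref{thm:general} and~\ref{thm:ring}, and follows it without further delay.
\end{enumerate}
Admission takes no account of other routers. The streams admitted at different routers are thus stationary and mutually independent, which is the property our proofs use.

\subsection{Router Hardware}
The version without storage needs the switch fabric and drop channels of Ref.~\cite{mandil}, and a common clock. Its switch settings change only at payload boundaries, shifted by propagation delays. Like Ref.~\cite{mandil}, we neglect the switching time and the length of the header. The version with storage reorders individual pulses and is meant as a benchmark.

No central controller is required. Let $\Delta$ be the largest $\tau(r,v)$ and $H$ the largest number of routers on a route. Under our rules, a switch setting in slot $t$ depends only on payloads that begin by $t+\Delta$. Relaying a header takes at most $\Delta+Hd_{proc}$. Allowing one more $d_{proc}$ for the decision, every router can compute its own settings in time if
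\begin{equation}\label{eq:lead}
 T_h=2\Delta+(H+1)d_{proc}.
\end{equation}
This lead shifts all payloads by the same amount and leaves the traffic statistics unchanged.

\section{QKD Security Analysis}\label{sec:security}
We use the decoy-state BB84 protocol of Refs.~\cite{lim,mandil} with one added step. In this section, we explain why their key length remains valid and define the quantity to be optimized.

\subsection{Protocol Description}
\textit{1. Preparation.} Alice numbers her pulses. She draws the bit, basis, and intensity of each independently, with probabilities that do not depend on the receiver.

\textit{2. Measurement.} Bob measures each slot in an independently chosen basis. His router labels the slots with a sender and a pulse number.

\textit{3. Assignment.} After the transmission, the network tells Alice $a$ which set $S_{ab}$ of her pulses went to each Bob $b$. She checks that these sets are disjoint and sends each to its Bob over an authenticated channel. Bob records no detection for a pulse of $S_{ab}$ unless exactly one slot bears its label. All labels and sets are fixed before any setting or outcome is announced.

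\textit{4. Post-processing.} Each pair performs sifting, error correction, and privacy amplification on $S_{ab}$ alone.

Lim \textit{et al.}~\cite{lim} show that a key of length
\begin{multline}\label{eq:key}
 \ell=\Big\lfloor s_{X,0}+s_{X,1}[1-h(\phi_X)]-\lambda_{EC}\\
 -6\log_2\frac{21}{\varepsilon_{sec}}-\log_2\frac{2}{\varepsilon_{cor}}\Big\rfloor
\end{multline}
is $\varepsilon_{cor}$-correct and $\varepsilon_{sec}$-secret against general attacks. Here $s_{X,0}$ and $s_{X,1}$ are their lower bounds on the vacuum and single-photon events, $\phi_X$ is their upper bound on the phase error rate, $\lambda_{EC}$ is the error-correction leakage, and $h$ is the binary entropy.

Under the same device assumptions, Eq.~(\ref{eq:key}) holds for an honest pair even if the routers and all other users work for the eavesdropper, Eve. In the entanglement-based picture, Alice's settings and Bob's measurements can be postponed until the labels and sets are fixed. Choosing $S_{ab}$ is then part of Eve's attack, equivalent to erasing the other pulses. Once it is chosen, give Eve all of Alice's systems outside $S_{ab}$ and all of Bob's other slots. She can then simulate every other session. The decoy-state and phase-error estimates of Ref.~\cite{lim} involve only the detected pulses in $S_{ab}$, and are unaffected. The remaining input to that proof is the entropic uncertainty relation~\cite{tomamichel}, which allows Eve any system disjoint from the two being measured. It therefore covers her enlarged system as well.

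\subsection{Key Rate Optimization}
Consider a session consisting of the pulses that arrive in slots $1,\dots,n$. If pulse $j$ reaches its receiver with transmittance $\theta_j\eta_{ab}$, we give it the weight $\theta_j\le1$. The \textit{efficiency} of a pair is
\begin{equation}\label{eq:F}
 F_{ab}=\liminf_{n\to\infty}\frac{\E\sum_{j:\,a\to b}\theta_j}{np\,\pi_{ab}},
\end{equation}
where the denominator is the mean number of pulses that $a$ sends on behalf of $b$. A dedicated circuit has $F_{ab}=1$. We write $F$ for the smallest $F_{ab}$ among pairs with $\pi_{ab}>0$.

Let $R(\eta,\mu)$ be the asymptotic key rate of a static channel at intensity $\mu$, and let $R^*(\eta)=\max\{0,\sup_\mu R(\eta,\mu)\}$. In Appendix~\ref{app:rate}, we show that under any routing protocol the asymptotic key rate per sent pulse obeys
\begin{equation}\label{eq:rate}
 R_{ab}\le F_{ab}\,R^*(\eta_{ab}),
\end{equation}
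including when a storage time limit is applied in post-processing.

Late binding without storage delivers every pulse with $\theta_j=1$. Each pair sees a static channel, so Eq.~(\ref{eq:key}) is evaluated as for a dedicated link with $|S_{ab}|$ pulses, and $R_{ab}=F_{ab}R(\eta_{ab},\mu)$. Alice must use one intensity for all receivers. For the devices and distances of Ref.~\cite{mandil}, Appendix~\ref{app:rate} shows that $\mu=0.9$ gives
\begin{equation}\label{eq:common}
 R_{ab}\ge0.998\,F_{ab}\,R^*(\eta_{ab}).
\end{equation}

\section{Network Analysis}\label{sec:analysis}
In this section, we first bound the efficiency of all protocols and then show that late binding attains the bound at light load.

Consider a router with $m$ senders. Admission without storage passes the fraction
\begin{equation}
 \Phi_0(m)=\frac{1-(1-p)^m}{mp}
\end{equation}
of their pulses. For admission with storage, let $W$ be the wait of a typical pulse, and define
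\begin{equation}
 \Phi_s(m)=\E\,e^{-\kappa W}.
\end{equation}
Older pulses never take precedence, so $W$ is determined by the arrivals from the pulse's own slot onward. We allow $W=\infty$. The value of storage is governed by
\begin{equation}\label{eq:sigma}
 \sigma=\int_0^1 2x\,e^{-zx}dx=\frac{2[1-(1+z)e^{-z}]}{z^2},\quad z=\kappa M.
\end{equation}

\begin{theorem}\label{thm:bound}
For any routing protocol and any router $r$ with $m$ senders,
\begin{equation}\label{eq:bound}
 \frac1m\sum_{a\text{ at }r}\sum_b\pi_{ab}F_{ab}\le\Phi_s(m).
\end{equation}
Without storage, the bound is $\Phi_0(m)$. Moreover,
\begin{equation}\label{eq:sandwich}
 \Phi_0\le\Phi_s\le\Phi_0+\sigma(1-\Phi_0).
\end{equation}
\end{theorem}

\begin{proof}
Every delivered pulse from these senders is first forwarded by $r$ in a slot of its own. If it waits $d$ slots for this, its weight is at most $e^{-\kappa d}$. Lemma~\ref{lem:newest} of Appendix~\ref{app:storage} now gives Eq.~(\ref{eq:bound}). Without storage, $r$ can forward one such pulse only in a slot in which some sender is active, which has probability $mp\,\Phi_0$.

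Admission with storage passes one pulse with no wait in each such slot, so $\Phi_s\ge\Phi_0$. The number $K$ of active senders satisfies $\E K=mp$ and $\E(K-1)^+=mp(1-\Phi_0)$. Lemma~\ref{lem:storage} then gives the upper bound on $\Phi_s$.
\end{proof}

Theorem~\ref{thm:bound} ignores contention at all later routers. We now show that this contention can be removed. Let
\begin{equation}
 \rho_v=p\sum_a\sum_{P\ni v}\pi_a(P)
\end{equation}
be the load offered to router $v$.

\begin{theorem}\label{thm:general}
Let $0<\delta<1$, and suppose every sender assigns at least a share $\delta$ of its demand to local routes. Suppose also that, for every demanded route $P$ with ingress router $r$,
\begin{equation}\label{eq:light}
 \sum_{v\in P,\ v\ne r}\rho_v\le\delta(1-\delta).
\end{equation}
Then there is a binding rule under which every pair has $F_{ab}=\Phi_0(m)$ without storage and $F_{ab}=\Phi_s(m)$ with storage, where $m$ is the number of senders at the ingress router of $a$.
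\end{theorem}

\begin{proof}
For each sender $a$ and nonlocal route $P$, take a number $y_{aP}$ between $0$ and $\pi_a(P)/(1-\delta)$. For each $a$, these sum to at most one. A pulse of $a$ admitted at $(r,t)$ \textit{claims} that cell. With probability $y_{aP}$ it also selects $P$ and claims the cells $(v,t+\tau(r,v))$ for the other routers $v$ of $P$. It follows $P$ if no other pulse claims any of those further cells. In all other cases it goes to a local receiver, chosen in proportion to the local demands.

No cell is used twice. Two pulses that claim the same cell cannot both have been admitted in it, so at least one of them is diverted before reaching it.

Pulses admitted at the same router in different slots never claim the same cell. Whether $P$ is clear thus depends only on the streams of the other routers, and is independent of the sender, wait, and selection of the pulse. Call its probability $s_P(y)$. A given cell of router $v$ is claimed from routers other than $r$ with probability at most $\rho_v/(1-\delta)$. The union bound and Eq.~(\ref{eq:light}) give $s_P(y)\ge1-\delta$. The function $s_P$ is continuous, because it depends on the selections of finitely many pulses.

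The continuous map $y_{aP}\mapsto\pi_a(P)/s_P(y)$ therefore sends the box of allowed $y$ into itself. By Brouwer's theorem it has a fixed point, at which $y_{aP}s_P=\pi_a(P)$. Each admitted pulse then takes each nonlocal route with exactly the demanded probability, independently of its wait, and the remainder is exactly the local demand. No admitted pulse is discarded or delayed again. Since the senders at a router are statistically identical, each pair has the stated efficiency.
\end{proof}

Equation~(\ref{eq:bound}) then holds with equality at every router, so no protocol can serve one pair better without serving another worse. The efficiency is independent of $d_{proc}$ and of the length of the route.

\section{Results and Discussion}\label{sec:results}
We now turn to the network of Ref.~\cite{mandil}. Four routers form a ring with 20~km links. Each serves two Alices and two Bobs over 5~km links, and every Alice divides her demand equally among the eight Bobs. A pulse must thus reach the local router, each neighbor, and the opposite router with probability $1/4$ each. We take $d_{proc}=100~\mu$s, a speed of $0.2$~km$/\mu$s in fiber, and delay lines of 0.16~dB/km. The link delay is then $\tau=100~\mu$s, the decay time is $1/\kappa\approx136~\mu$s, and Eq.~(\ref{eq:lead}) gives $T_h=800~\mu$s. Condition~(\ref{eq:light}) is too restrictive for the loads of interest, so we use a binding rule tailored to the ring.

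\subsection{No Storage During Delays}

\begin{theorem}\label{thm:ring}
Suppose each router admits a pulse in a given slot with probability $q\le q_*=1-4^{-1/3}\approx0.370$. Then there is a binding rule that delivers all admitted pulses without further delay and meets the demands in the long run. In particular, for $p\le1-2^{-1/3}\approx0.206$, all 64 pairs attain
\begin{equation}\label{eq:main}
 F_{ab}=1-p/2
\end{equation}
without storage, and no protocol without storage has a larger $F$.
\end{theorem}

\begin{proof}
Number the routers modulo four, and let $V(i,t)$ be the event that router $i$ admits nothing in slot $t$. For a pulse admitted at $(i,t)$, define
\begin{align}
 E_+&=V(i+1,t+\tau),\nonumber\\
 E_-&=E_+^{c}\cap V(i-1,t+\tau)\cap V(i+2,t),\\
 E_2&=E_+\cap V(i-1,t+\tau)\cap V(i+2,t+2\tau).\nonumber
\end{align}
The pulse may go to router $i+1$ on $E_+$, to $i-1$ on $E_-$, and through $i+1$ to $i+2$ on $E_2$. It may always be delivered locally.

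We first check that there are no collisions. Only four pulses could use a cell $(j,s)$:
\begin{enumerate}
\item The pulse admitted at $(j,s)$.
\item The pulse admitted at $(j-1,s-\tau)$. It needs $E_+$, which implies $V(j,s)$.
\item The pulse admitted at $(j+1,s-\tau)$. It needs $E_-$, which implies $V(j,s)$ and $V(j-1,s-\tau)$.
\item The pulse admitted at $(j-2,s-2\tau)$. It needs $E_2$, which implies $V(j,s)$, $V(j-1,s-\tau)$, and $V(j+1,s-\tau)$.
\end{enumerate}
Each can use the cell only if the pulses listed before it do not exist.

Next we meet the demands. Each of the three events involves a router at most once, and none involves router $i$. They are therefore independent of the sender and wait of the pulse. With $u=1-q$,
\begin{align}
 \Pr(E_2)&=u^3,\\
 \omega:=\Pr(E_+\cup E_-)&=1-(1-u)(1-u^2).
\end{align}
Both increase with $u$. At $u=4^{-1/3}$ they equal $1/4$ and $0.776\ldots$, so $u^3\ge1/4$ and $\omega\ge3/4$.

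On $E_2$, send the pulse to the opposite router with probability $1/(4u^3)$. The pulses that remain in $E_+\cup E_-$ have total probability $\omega-1/4\ge1/2$. Send each to its permitted neighbor with probability $1/(2\omega-1/2)$, and deliver all other pulses locally. The opposite router now receives $1/4$, the two neighbors together $1/2$, and the local router $1/4$. A fair coin selects the Bob.

To equalize the neighbors, use this rule in the first half of the session and its mirror image in the second. Pulses admitted in the last $2\tau$ of the first half are delivered locally, so the two halves never share a cell. This affects a bounded number of pulses and leaves Eq.~(\ref{eq:F}) unchanged.

Without storage, $q=1-(1-p)^2$, which is at most $q_*$ exactly when $p\le1-2^{-1/3}$. Each pair then has efficiency $\Phi_0(2)=1-p/2$, which is optimal by Theorem~\ref{thm:bound}.
\end{proof}

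The theorem also answers, for this network, the question about circuit switching raised in Ref.~\cite{mandil}. Senders that emit only into reserved circuits have $F=1$, so the cost of uncoordinated emission is exactly $p/2$.

At higher loads, the routers can discard frames at random until $q=q_*$, which gives $F=q_*/(2p)$. The eight senders share four routers, and a delivered pulse needs two cells on average. Circuits can therefore deliver to every pair at most $1/(4p)$ of its demand. Late binding retains at least $2q_*\approx74\%$ of this capacity at every higher load.

\subsection{Storage During Delays}
With storage, $q\le2p$. For $p\le q_*/2\approx0.185$, Theorem~\ref{thm:ring} thus gives $F_{ab}=\Phi_s(2)$ for all pairs. By Theorem~\ref{thm:bound}, this is the optimum over all routing protocols, and
\begin{equation}\label{eq:ringstorage}
 1-\frac p2\le\Phi_s(2)\le1-(1-\sigma)\frac p2.
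\end{equation}

Storage is therefore needed only at the ingress router, and it recovers at most a fraction $\sigma$ of the loss there. For $T=2000~\mu$s this fraction is below 1\%, and for $T=200~\mu$s it is about 40\%. At $p=1/16$, the protocol without storage is within $0.0003$ and $0.013$ of the overall optimum, respectively.

\subsection{Fixed Destinations}
One may ask whether a long header lead and good scheduling could do as well without late binding. The next result shows that they cannot.

\begin{theorem}\label{thm:addressed}
Every addressed protocol in the sixteen-user network has $F\le1-(1-\sigma)\Lambda(p)$, where
\begin{equation}\label{eq:Lambda}
 \Lambda(p)=1-\frac{1-(1-p)^2(1-p/4)^6}{7p/2}.
\end{equation}
\end{theorem}

\begin{proof}
Fix a router $r$ and consider the 28 pairs with at least one user attached to it. Every delivered pulse of these pairs passes through $r$. Say that a pulse arriving at ingress router $r'$ in slot $t$ is \textit{due} in slot $t+\tau(r',r)$. If $r$ forwards it $d$ slots after it is due, it has spent those slots in delay lines or on a detour. Its weight is then at most $e^{-\kappa d}$.

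The due pulses form eight independent stationary streams. The two Alices at $r$ are each active with probability $p$. The other six contribute only their frames addressed to the Bobs at $r$, and are each active with probability $p/4$. The number $K$ of pulses due in a slot has $\E K=7p/2$ and
\begin{equation}
 \E(K-1)^+=\E K-\Pr(K>0)=\Lambda(p)\,\E K.
\end{equation}
Propagation delays shift only a bounded number of pulses across the ends of the session. By Lemma~\ref{lem:storage}, the mean efficiency of the 28 pairs is at most $1-(1-\sigma)\Lambda(p)$, and $F$ cannot exceed this mean.
\end{proof}

The bound holds even if headers are processed instantly. Since $(K-1)^+\ge\binom K2-\binom K3$, we have
\begin{equation}
 \Lambda(p)\ge\frac{79p-59p^2}{56}\ge1.19\,p\qquad(p\le0.207).
\end{equation}
For $T\ge120~\mu$s, Eq.~(\ref{eq:sigma}) gives $\sigma\le0.57$, and hence $(1-\sigma)\Lambda(p)>p/2$. For all such payloads and all loads covered by Eq.~(\ref{eq:main}), late binding without storage has a strictly larger $F$ than any addressed protocol with storage.

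The difference can also be read as a gain in traffic. For $T=2000~\mu$s, an addressed protocol can achieve $F\ge0.9$ only if $p<0.076$, as $\Lambda$ is increasing. Late binding achieves it up to $p=0.2$.

\subsection{Comparison of Key Rates}

\begin{table*}
\caption{Efficiency $F$ of the worst-served pair at six operating points of Ref.~\cite{mandil}, with the same payload traffic for all protocols. Times are in $\mu$s. The late-binding column is the exact value $1-p/2$, rounded down. The other efficiencies are upper bounds, rounded up. The gain is a lower bound on the ratio of asymptotic key rates to the best protocol of Ref.~\cite{mandil}, and includes the factor $0.998$ of Eq.~(\ref{eq:common}).}
\label{tab:compare}
\begin{ruledtabular}
\begin{tabular}{rrrccccccc}
 & & & & \multicolumn{2}{c}{Protocols of Ref.~\cite{mandil}} & Any addressed & Late binding, & Any & \\
$T_f$ & $T_g$ & $1/\gamma$ & $p$ & No storage & Storage & protocol & no storage & protocol & Gain\\
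\hline
2,000 & 0 & 30,000 & 1/16 & 0.850 & 0.110 & 0.917 & 0.9687 & 0.9691 & 1.13\\
2,000 & 800 & 30,000 & 3/80 & 0.950 & 0.950 & 0.950 & 0.9812 & 0.9818 & 1.03\\
200 & 0 & 3,000 & 1/16 & 0 & 0.110 & 0.950 & 0.9687 & 0.9813 & 8.7\\
200 & 80 & 3,000 & 3/80 & 0 & 0.198 & 0.978 & 0.9812 & 0.9919 & 4.9\\
2,000 & 0 & 15,000 & 2/17 & 0.850 & 0.110 & 0.850 & 0.9411 & 0.9418 & 1.10\\
10,000 & 0 & 50,000 & 1/6 & 0.793 & 0.110 & 0.793 & 0.9166 & 0.9167 & 1.15\\
\end{tabular}
\end{ruledtabular}
\end{table*}

In Table~\ref{tab:compare}, we evaluate these results at operating points of Ref.~\cite{mandil}. Its protocols obey Theorem~\ref{thm:addressed}. They are also limited by header processing, which for a pair separated by three routers gives
\begin{align}
 F&\le(T_f-3d_{proc})^+/T&&\text{(no storage)},\\
 F&\le e^{-\kappa(3d_{proc}-T_g)^+}&&\text{(storage)}.
\end{align}
The second bound holds for any storage time limit. The table lists the smaller applicable bound in each case. Equations~(\ref{eq:rate}) and~(\ref{eq:common}) convert efficiencies into key rates, so the gain refers to the pair that the competing protocol serves worst.

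The large gains for short frames come mostly from the header lead, which ordinary burst switching also provides. The part due to late binding alone is the gap to the column for addressed protocols, which reaches 15\%. This gap survives the factor $0.998$ in every row. The column for arbitrary protocols shows that no routing can add more than 1.3\% to the efficiency. At $p=1/16$, late binding yields at least $1.0\times10^{-2}$, $1.7\times10^{-3}$, and $2.7\times10^{-4}$ bits per sent pulse across one, two, and three routers, for any frame length.

\section{Outlook and Conclusions}
In this work, we have determined the optimal routing efficiency for QKD in the sixteen-user network of Ref.~\cite{mandil}, with and without fiber storage, at loads up to $p=0.185$ and $p=0.206$, respectively. The only unavoidable contention is between senders attached to the same router. The same conclusion holds at light load in any topology in which every sender has some local demand. We have also shown that fixed destinations carry a cost that neither scheduling nor fiber delay lines can remove.

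Several questions remain. We have not found the exact optimum at higher loads, without local demand, or for routers with several servers. Equation~(\ref{eq:key}) applies to finite blocks, but our key rate ratios are asymptotic. For finite blocks, using one set of basis and decoy probabilities for all receivers has a cost that we have not bounded. Lastly, late binding requires demands that are specified as long-run shares, and does not apply to a payload that must reach one particular receiver. Entanglement distribution among many users may offer the same freedom as QKD, and would be a natural next application.

\appendix

\section{Storage vs. No Storage}\label{app:storage}
In this Appendix, we bound what a single router can gain by delaying pulses. A \textit{schedule} assigns the pulses due in slots $1,\dots,n$ to distinct slots, no earlier than they are due. A discarded pulse is assigned to $\infty$, which may be shared. The value of the schedule is the sum of $e^{-\kappa d}$ over the delays $d$. The pulses assigned to slots $n+1,n+2,\dots$ have delays of at least $1,2,\dots$, so together they contribute at most $1/\kappa$.

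\begin{lemma}\label{lem:newest}
For the pulses of $m$ senders at their ingress router, any schedule has expected value at most $nmp\,\Phi_s(m)+1/\kappa$.
\end{lemma}

\begin{proof}
We use the standard exchange argument~\cite{vasicek,chandra}. Let $t$ be the first slot in which the schedule differs from the newest-first rule applied to the same pulses. That rule forwards a pulse due at $t_1$, which the schedule assigns to some $t'>t$. If the schedule is idle at $t$, moving this pulse to $t$ increases the value. Otherwise the schedule forwards at $t$ a pulse due at $t_0\le t_1$, and exchanging the two changes the value by
\begin{equation}
 (e^{\kappa t_1}-e^{\kappa t_0})(e^{-\kappa t}-e^{-\kappa t'})\ge0.
\end{equation}
Finitely many such steps produce the newest-first schedule, which is therefore optimal. In it, every pulse forwarded by slot $n$ has the same wait $W$ as in stationary operation. These pulses contribute at most $nmp\,\Phi_s(m)$ on average, and the others at most $1/\kappa$.
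\end{proof}

\begin{lemma}\label{lem:storage}
Let the due pulses form independent stationary streams, each consisting of non-overlapping payloads of $M$ slots. Let $K$ be the number due in a slot. Any schedule has expected value at most
\begin{equation}
 n\left[\E K-(1-\sigma)\,\E(K-1)^+\right]+1/\kappa.
\end{equation}
\end{lemma}

\begin{proof}
Let $D(t)$ be the largest number of slots, counting $t$, that remain in any payload due at $t$. Set $D(t)=0$ if there is none, and let $\xi(t)=e^{-\kappa D(t)}$. For $d\ge0$ we have $D(t)\le d+D(t+d)$, and so
\begin{align}
 e^{-\kappa d}&\le e^{-\kappa d}\xi(t+d)+1-\xi(t+d)\nonumber\\
 &\le\xi(t)+[1-\xi(t+d)].
\end{align}
Apply this to each pulse due at $t$ and forwarded at $t+d\le n$. Both terms on the right are nonnegative, and each slot is used at most once. These pulses thus contribute at most
\begin{equation}
 \sum_{t=1}^n[K\xi+1-\xi]=\sum_{t=1}^n[K-(K-1)^+(1-\xi)],
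\end{equation}
where $K$ and $\xi$ are evaluated at $t$, and we used $\xi=1$ when $K=0$.

Now condition on which streams are active at $t$. By stationarity and independence, their remaining lengths are independent and uniform on $\{1,\dots,M\}$. Each is distributed as $\lceil MU\rceil\ge MU$, with $U$ uniform on $[0,1]$. The larger of two independent copies of $U$ has density $2x$. Whenever $K\ge2$, the conditional mean of $\xi$ is therefore at most $\sigma$. Taking expectations and adding $1/\kappa$ completes the proof.
\end{proof}

\section{Key Rate Analysis}\label{app:rate}
In this Appendix, we derive Eqs.~(\ref{eq:rate}) and~(\ref{eq:common}). We use the parameters of Ref.~\cite{mandil}: dark count probability $p_{dc}=2\times10^{-7}$, misalignment $e_{mis}=0.005$, error-correction efficiency $f_{EC}=1.16$, and receiver efficiency $\eta_{Bob}=0.15$. We include $\eta_{Bob}$ in both the detection and error counts, and write $\eta'=\eta\,\eta_{Bob}$.

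If a signal photon is detected with probability $x$, the probabilities of a wrong and a correct outcome are
\begin{align}
 w(x)&=p_{dc}+e_{mis}x,\\
 c(x)&=p_{dc}+(1-2p_{dc}-e_{mis})x.
\end{align}
The function $\Gamma(c,w)=(c+w)\,h(w/(c+w))$ is concave, homogeneous, and nondecreasing in each argument. Hence $g(x)=\Gamma(c(x),w(x))$ is concave and nondecreasing, with $g(0)=2p_{dc}$. In the limit of many pulses, strongly biased bases, and exact decoy estimates~\cite{lo}, Eq.~(\ref{eq:key}) gives
\begin{equation}
 R(\eta,\mu)=2p_{dc}e^{-\mu}+\mu e^{-\mu}A-L(\mu),
\end{equation}
where
\begin{align}
 A&=c(\eta')+w(\eta')-g(\eta'),\\
 L(\mu)&=f_{EC}\,g(1-e^{-\mu\eta'}).
\end{align}

Since $A$ is convex and $L$ is concave in $\eta$, the rate is convex in $\eta$. As $R(0,\mu)<0$, it follows that $R(\theta\eta,\mu)\le\theta R^*(\eta)$ for $0\le\theta\le1$. By concavity of $\Gamma$, the key computed from the pooled counts of several pulses is at most the sum of their individual rates. However the delivered pulses are selected or grouped by transmittance, their key is thus at most $R^*(\eta_{ab})\sum_j\theta_j$. This proves Eq.~(\ref{eq:rate}).

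With 4~dB per router and 0.2~dB/km links, the three kinds of route lose 6, 14, and 22~dB. Hence $9.4\times10^{-4}\le\eta'\le0.038$. For $x\ge8.4\times10^{-4}$, we have $x\le c+w\le1.0005x$ and $w/(c+w)\le0.0053$, so $g(x)\le0.0478x$. Consequently,
\begin{gather}
 0.952\,\eta'\le A\le1.0005\,\eta',\\
 L(0.9)\le0.9\times0.0583\,A,\qquad R(\eta,0.9)\ge0.31A.
\end{gather}

It remains to compare with other intensities. For $\mu\ge1$, every term of $R$ decreases with $\mu$. For $0.9\le\mu\le1$, the derivative of $\mu e^{-\mu}A$ is below $0.041\eta'$. The slope of the concave function $g$ is at least its limiting slope, which exceeds $0.045$. Thus $L'(\mu)\ge0.05\eta'$, and $R$ decreases here too.

For $\mu=0.9-\nu$ with $0\le\nu\le0.9$, we bound the three terms separately. The first term exceeds its value at $0.9$ by at most $0.0005A\nu$. Taylor's theorem gives
\begin{equation}
 \mu e^{-\mu}\le0.9e^{-0.9}-0.0406\nu-0.22\nu^2.
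\end{equation}
Since $L$ is concave in $\mu$ and $L(0)\ge0$, we have $L(0.9)-L(\mu)\le0.0583A\nu$. Together,
\begin{equation}
 R(\eta,\mu)-R(\eta,0.9)\le(0.0182\nu-0.22\nu^2)A\le0.0004A.
\end{equation}
Hence $R(\eta,0.9)/R^*(\eta)\ge0.31/0.3104>0.998$, which proves Eq.~(\ref{eq:common}).

\begin{thebibliography}{99}
\bibitem{baran} P. Baran, On distributed communications networks, IEEE Trans. Commun. Syst. \textbf{12}, 1 (1964).
\bibitem{diadamo} S. DiAdamo, B. Qi, G. Miller, R. Kompella, and A. Shabani, Packet switching in quantum networks: A path to the quantum Internet, Phys. Rev. Research \textbf{4}, 043064 (2022).
\bibitem{mandil} R. Mandil, S. DiAdamo, B. Qi, and A. Shabani, Quantum key distribution in a packet-switched network, npj Quantum Inf. \textbf{9}, 85 (2023); arXiv:2302.14005.
\bibitem{qiao} C. Qiao and M. Yoo, Optical burst switching (OBS): A new paradigm for an optical Internet, J. High Speed Netw. \textbf{8}, 69 (1999).
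\bibitem{vokkarane} V. M. Vokkarane, J. P. Jue, and S. Sitaraman, Burst segmentation: An approach for reducing packet loss in optical burst switched networks, in \textit{Proc. IEEE ICC} (2002).
\bibitem{zalesky} A. Zalesky, H. L. Vu, Z. Rosberg, E. W. M. Wong, and M. Zukerman, Stabilizing deflection routing in optical burst switched networks, IEEE J. Sel. Areas Commun. \textbf{25}(6) (2007).
\bibitem{leenheer} M. De Leenheer \textit{et al.}, Anycast algorithms supporting optical burst switched grid networks, in \textit{Proc. ICNS} (2006).
\bibitem{liu} X. Liu, E. K. P. Chong, and N. B. Shroff, Opportunistic transmission scheduling with resource-sharing constraints in wireless networks, IEEE J. Sel. Areas Commun. \textbf{19}, 2053 (2001).
\bibitem{townsend} P. D. Townsend, Quantum cryptography on multiuser optical fibre networks, Nature \textbf{385}, 47 (1997).
\bibitem{chatterjee} A. Chatterjee, K. Jagannathan, and P. Mandayam, Qubits through queues: The capacity of channels with waiting time dependent errors, arXiv:1804.00906.
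\bibitem{mandalapu} J. Mandalapu and K. Jagannathan, The classical capacity of quantum Jackson networks with waiting time-dependent erasures, arXiv:2206.04262.
\bibitem{vasicek} O. A. Vasicek, An inequality for the variance of waiting time under a general queuing discipline, Oper. Res. \textbf{25}, 879 (1977).
\bibitem{chandra} A. Chandra, W. Dai, and D. Towsley, Scheduling quantum teleportation with noisy memories, arXiv:2205.06300.
\bibitem{park} T. Y. Park, Y. C. Jeong, M. S. Kang, K. Y. Song, P. G. Kwiat, and H. S. Park, Packet-wise multi-hop quantum routing of hybrid quantum-classical packets, arXiv:2611.13625.
\bibitem{spegel} D. Spegel-Lexne \textit{et al.}, An optical-fibre-integrated buffer for packet-switched quantum networks, arXiv:2608.04093.
\bibitem{lim} C. C. W. Lim, M. Curty, N. Walenta, F. Xu, and H. Zbinden, Concise security bounds for practical decoy-state quantum key distribution, Phys. Rev. A \textbf{89}, 022307 (2014).
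\bibitem{tomamichel} M. Tomamichel and R. Renner, Uncertainty relation for smooth entropies, Phys. Rev. Lett. \textbf{106}, 110506 (2011).
\bibitem{lo} H.-K. Lo, X. Ma, and K. Chen, Decoy state quantum key distribution, Phys. Rev. Lett. \textbf{94}, 230504 (2005).
\end{thebibliography}

\end{document}
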